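\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\lex}{lex}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Rmix}{R^{\mathrm{mix}}}
\newcommand{\ceq}{\coloneqq}

\title[The Dichotomy for Combinations of Temporal CSPs]{A Short Proof of the Dichotomy for Combinations of Temporal CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A structure is temporal if its relations are first-order definable in $(\Q;<)$. Bodirsky, Greiner, and Rydval showed that $\CSP(T_1\cup T_2)$ is in P or NP-complete whenever $T_1$ and $T_2$ are theories of temporal structures with disjoint finite signatures. We give a short proof of this theorem. Their analysis of clones over $\Q$ is replaced by one gadget: any temporal structure without a binary injective polymorphism, combined with a second linear order, defines betweenness primitively positively. We also correct one of the three published tractability conditions, which as printed covers an NP-complete problem.
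\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a first-order theory with a finite relational signature. Its \emph{constraint satisfaction problem} $\CSP(T)$ asks whether a given conjunction of atomic formulas has a solution in a model of $T$. In automated reasoning, $T$ is often the union of theories $T_1$ and $T_2$ that share no relation symbols, and one wants to know when efficient algorithms for the parts yield an efficient algorithm for the union.

The classical positive answer is that of Nelson and Oppen~\cite{NO79,Opp80}. Their main hypothesis is \emph{convexity}: a conjunction that entails a disjunction of equalities must entail one of them. That the failure of convexity tends to make combinations NP-hard is also an old idea; see Pratt~\cite{Pra77} and Schulz~\cite{Sch00}. Bodirsky and Greiner~\cite{BG20} proved such a hardness result for a large class of $\omega$-categorical structures that have $\neq$ among their relations. They also found tractable combinations outside the scope of the Nelson--Oppen method~\cite{BG21}.

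A \emph{temporal structure} is a structure on $\Q$ whose relations are first-order definable in $(\Q;<)$. An example is $(\Q;\Betw)$, where $\Betw(x,y,z)$ means $x<y<z\vee z<y<x$; its CSP is NP-complete~\cite{Opa79}. Bodirsky and K\'ara~\cite{BK10} proved that the CSP of each temporal structure is in P or NP-complete, and Bodirsky, Greiner, and Rydval~\cite{BGR22} extended this dichotomy to combinations of two temporal structures.

The proof in~\cite{BGR22}, which is the only one we know of, has two main stages. The first shows that every tractable non-convex first-order expansion of $(\Q;<)$ defines a certain ternary relation $\Rmix$ or its dual. It treats the operations $\min$, $\mathrm{mi}$, and $\mathrm{mx}$ separately, relies on syntactic normal forms for each, and develops a further operation $\mathrm{mix}$ with a normal form of its own. The second stage studies polymorphisms of $\Rmix$ of all arities, and shows that in the relevant combinations they are essentially unary.

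\subsection{Contributions}

We prove the main theorem of~\cite{BGR22} without either of these stages. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $\fA_1$ and $\fA_2$ be temporal structures with disjoint finite signatures, and let $T_i\ceq\Th(\fA_i)$. Each of the following conditions puts $\CSP(T_1\cup T_2)$ in P.
\begin{enumerate}
\item For $i=1$ and $i=2$, the structure $\fA_i$ has a binary injective polymorphism and $\CSP(\fA_i;\neq)$ is in P.
\item Both $\fA_1$ and $\fA_2$ have a constant polymorphism.
\item $\CSP(T_1\cup T_2)=\CSP(\fC)$ for a temporal structure $\fC$ whose CSP is in P.
\end{enumerate}
If none of them holds, then $\CSP(T_1\cup T_2)$ is NP-complete. Moreover, if $\fA_1$ or $\fA_2$ is preserved by all permutations, then $\CSP(T_1\cup T_2)$ is the CSP of a temporal structure.
\end{thm}

Condition (1) contains a necessary correction, explained in Section~\ref{sec:correction}. The new ingredient of the proof is the following statement, which is proved from first principles.

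\begin{thm}\label{thm:betw}
Let $\fA$ be a temporal structure without a binary injective polymorphism. Then, in the generic combination of $\fA$ with a second copy of $(\Q;<)$, the betweenness relation of the second order is primitively positively definable.
\end{thm}

The idea is as follows. A smallest counterexample to convexity forces two of its variables to coincide, and there are at least two pairs each of which can be the only pair that does so. The second order keeps all other pairs apart and turns the remaining choice between two equalities into a clause $a<b\vee c<d$. Four such clauses define betweenness.

To deduce Theorem~\ref{thm:main} we need the hardness of $\CSP(\Q;\Betw)$ and two facts from~\cite{BK10} about a \emph{single} temporal structure (Theorem~\ref{thm:BK}). Both facts are also used in~\cite{BGR22}. No result of~\cite{BGR22} is assumed, and the list of tractable temporal clones plays no role.

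\subsection{Relation to the Published Statement}\label{sec:correction}

Theorem~1.1 of~\cite{BGR22} has $\CSP(\fA_i)$ where our condition (1) has $\CSP(\fA_i;\neq)$. Call that version (1$'$). As (1) implies (1$'$), Theorem~\ref{thm:main} contains the whole published hardness statement. Conversely, (1$'$) implies (1) or (2) unless exactly one of the two structures has a constant polymorphism (Proposition~\ref{prop:compare}). In that remaining situation, (1$'$) does not guarantee tractability unless $\mathrm{P}=\mathrm{NP}$.

\begin{exa}\label{exa:counter}
Let $\fA_1\ceq(\Q;<)$ and $\fA_2\ceq(\Q;R)$, where $R\ceq\Betw\cup\{(a,a,a)\mid a\in\Q\}$. Both CSPs are in P, the second one because constant assignments satisfy all $R$-constraints. Let $\lex$ be an embedding of the lexicographically ordered set $\Q^2$ into $(\Q;<)$. It is injective and preserves $<$. It also preserves $R$: for $s,t\in R$, the triple $\lex(s,t)$ is ordered like $s$ if $s\in\Betw$, and like $t$ if $s$ is constant. So (1$'$) holds.

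Given a Betweenness instance with variables $v_1,\dots,v_n$, replace $\Betw$ by $R$ and add the $\fA_1$-constraints $v_1<v_2<\dots<v_n$. Their only effect on the $R$-constraints is to make the variables pairwise distinct (Corollary~\ref{cor:csp}). Hence $\CSP(T_1\cup T_2)$ is NP-hard.
\end{exa}

The step of~\cite{BGR22} that fails here infers from (1$'$) that each $\fA_i$ is preserved by the operation $\mathrm{ll}$ or its dual. This misses structures that are tractable only because of a constant polymorphism. The dichotomy itself is unaffected.

\subsection{Outline of the Article}

Section~\ref{sec:prelim} fixes notation and describes a concrete model of $T_1\cup T_2$. Section~\ref{sec:P} treats the tractable cases. Theorem~\ref{thm:betw} is proved in Section~\ref{sec:betw}, and Theorem~\ref{thm:main} in Section~\ref{sec:comb}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. The \emph{kernel} of an $n$-tuple $s$ is the equivalence relation $\{(i,j)\mid s_i=s_j\}$ on $[n]$. A tuple is \emph{injective} if its entries are pairwise distinct.

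\subsection{Model Theory}

The \emph{atomic} formulas are $x=y$, $\bot$, and $R(x_1,\dots,x_n)$ for a relation symbol $R$. A formula built from these by conjunction and existential quantification is \emph{primitive positive (pp)}. A \emph{solution} of $\phi(x_1,\dots,x_n)$ is an $n$-tuple that satisfies $\phi$; it assigns no values to quantified variables.

We put $\CSP(\fA)\ceq\CSP(\Th(\fA))$ and write $(\fA;R)$ for the expansion of $\fA$ by a relation $R$. If $R$ is pp-definable in $\fA$, then substituting the definition reduces $\CSP(\fA;R)$ to $\CSP(\fA)$ in polynomial time.

\subsection{Universal Algebra}

A \emph{polymorphism} of $\fA$ is a homomorphism from a finite power $\fA^m$ to $\fA$. Applied componentwise, it maps solutions of a conjunction of atomic formulas to a solution. If $f$ is binary and injective, then the kernel of $f(s,t)$ is the intersection of the kernels of $s$ and $t$. Repeated application of $f$ gives the following well-known fact, called \emph{independence of $\neq$} (see~\cite{BJR02,Bod21}).

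\begin{lem}\label{lem:indep}
Let $\fA$ have a binary injective polymorphism, and let $\phi$ be a conjunction of atomic formulas. Then $\phi\wedge\bigwedge_{\ell\in[m]}x_\ell\neq y_\ell$ is satisfiable in $\fA$ if and only if $\phi$ and each of the formulas $\phi\wedge x_\ell\neq y_\ell$ are satisfiable in $\fA$. \qed
\end{lem}

\subsection{Temporal Structures}

Every countable dense linear order without endpoints is isomorphic to $(\Q;<)$, so any such order can carry a temporal structure. By quantifier elimination, the truth of a formula over such an order depends only on the order type of its arguments and parameters.

\begin{thm}[Bodirsky and K\'ara~\cite{BK10}]\label{thm:BK}
Let $\fA$ be a temporal structure with finite signature.
\begin{itemize}
\item[(a)] $\CSP(\fA)$ is in P or NP-complete.
\item[(b)] If $\fA$ has no constant polymorphism and is not preserved by all permutations, then $<$ is pp-definable in $\fA$ or $\CSP(\fA)$ is NP-hard.
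\end{itemize}
\end{thm}

Part (a) is from Theorem~50 of~\cite{BK10}. For (b), Theorem~20 of~\cite{BK10} provides a pp-definition of $<$, betweenness, the cyclic order, or the separation relation, and the last three have NP-hard CSPs (see again~\cite{BK10}).

\subsection{Generic Combinations}\label{sec:generic}

Let $D\ceq\{p+q\sqrt2\mid p,q\in\Q\}$, and let $a\mapsto a'$ be the conjugation $p+q\sqrt2\mapsto p-q\sqrt2$. Let $<_1$ be the usual order on $D$, and let $a<_2b$ mean $a'<_1b'$. The set $\{(a,a')\mid a\in D\}$ is the image of $\Q^2$ under an invertible linear map of $\mathbb{R}^2$, so it is dense in the plane. Thus both orders are dense without endpoints, and
\begin{equation}\label{eq:dense}
\text{every non-empty open $<_1$-interval meets every non-empty open $<_2$-interval.}
\end{equation}

From now on we regard $\fA_i$ as a structure on $D$ whose relations are defined from $<_i$. We write $\fB$ for the structure on $D$ that carries the relations of both $\fA_1$ and $\fA_2$. It is a model of $T_1\cup T_2$, known as the \emph{generic combination} of $\fA_1$ and $\fA_2$~\cite{BG20}. The indices $1$ and $2$ play symmetric roles. The next lemma is a variant of~\cite[Lemma~2.7]{BG20}.

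\begin{lem}\label{lem:glue}
For $i\in[2]$, let $\phi_i(x_1,\dots,x_n)$ be a first-order formula over $(D;<_i)$, possibly with parameters. Let $s^i$ be a solution of $\phi_i$ none of whose entries is a parameter of $\phi_i$. If $s^1$ and $s^2$ have the same kernel, then $\phi_1\wedge\phi_2$ has a solution.
\end{lem}

\begin{proof}
Surround the distinct entries of $s^i$ by pairwise disjoint open $<_i$-intervals that contain no parameter of $\phi_i$. Each class of the common kernel now has one $<_1$-interval and one $<_2$-interval. By~\eqref{eq:dense} these have a common point, which we assign to all variables of the class. Over the parameters of $\phi_i$, the resulting tuple has the same $<_i$-order type as $s^i$, so it satisfies $\phi_i$.
\end{proof}

We write instances of $\CSP(T_1\cup T_2)$ as $\phi_1\wedge\phi_2$, where $\phi_i$ is in the signature of $\fA_i$, and we view both conjuncts as formulas in all variables of the instance.

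\begin{cor}\label{cor:csp}
An instance $\phi_1\wedge\phi_2$ is satisfiable in a model of $T_1\cup T_2$ if and only if $\phi_1$ and $\phi_2$ have solutions in $\fA_1$ and $\fA_2$ with the same kernel. Moreover, $\CSP(T_1\cup T_2)=\CSP(\fB)$, and this problem is in NP.
\end{cor}

\begin{proof}
The existence of a solution of $\phi_i$ with a given kernel is expressed by a first-order sentence, and $T_i$ is complete. So a solution in any model of $T_1\cup T_2$ gives solutions in $\fA_1$ and $\fA_2$ with the same kernel. By Lemma~\ref{lem:glue}, two such solutions give a solution in the model $\fB$. Their order types form a certificate of polynomial size.
\end{proof}

\section{Polynomial-Time Tractable Combinations}\label{sec:P}

The algorithm for condition (1) is that of Nelson and Oppen~\cite{NO79,Opp80}.

\begin{prop}\label{prop:P}
If condition (1) or (2) of Theorem~\ref{thm:main} holds, then $\CSP(\fB)$ is in P.
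\end{prop}

\begin{proof}
Under (2), every non-empty relation of $\fB$ contains a constant tuple, and therefore all constant tuples. An instance is then satisfiable unless it mentions $\bot$ or an empty relation.

Assume (1), and let $\phi_1\wedge\phi_2$ be an instance with $n$ variables. As long as there are $i\in[2]$ and distinct variables $x,y$ such that $\phi_i\wedge x\neq y$ is unsatisfiable in $\fA_i$, eliminate $y$ by substituting $x$ for it in both conjuncts. This does not affect satisfiability, and it takes $O(n^3)$ calls to the algorithms for $\CSP(\fA_1;\neq)$ and $\CSP(\fA_2;\neq)$. If afterwards $\phi_1$ or $\phi_2$ is unsatisfiable, reject. Otherwise both have injective solutions by Lemma~\ref{lem:indep}, and the instance is satisfiable by Corollary~\ref{cor:csp}.
\end{proof}

The following is needed only for the comparison of (1) and (1$'$) in Section~\ref{sec:correction}.

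\begin{prop}\label{prop:compare}
Let $\fA$ be a temporal structure with finite signature that has a binary injective polymorphism but no constant polymorphism. If $\CSP(\fA)$ is in P, then so is $\CSP(\fA;\neq)$.
\end{prop}

\begin{proof}
Some non-empty relation of $\fA$ contains no constant tuple. So there is a satisfiable conjunction of atomic formulas without a constant solution; take one with the fewest variables. It has at least two variables, and all its solutions are injective, since otherwise we could identify two variables. Projecting to two variables gives a pp-definable relation $\rho$ that is one of $<$, $>$, and $\neq$. In each case $x\neq y$ is equivalent to $\rho(x,y)\vee\rho(y,x)$. Hence an instance with one disequality is decided by two calls to $\CSP(\fA)$, and Lemma~\ref{lem:indep} handles any number of disequalities.
\end{proof}

\section{Primitive Positive Definability of the Relation \texorpdfstring{$\Betw$}{Betw}}\label{sec:betw}

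In this section we prove Theorem~\ref{thm:betw}. We first find a convenient witness for the failure of convexity. The compactness argument at the start of the proof is standard (see~\cite{Bod21}).

\begin{lem}\label{lem:witness}
Let $\fA$ be a temporal structure without a binary injective polymorphism. Then there are a pp-formula $\theta(x_1,\dots,x_n)$ over $\fA$ and an index $k$ with $2\leq k<n$ such that
\begin{itemize}
\item[(i)] $\theta$ has no injective solution;
\item[(ii)] $\theta$ has a solution in which $x_1=x_2$ and no other two variables are equal;
\item[(iii)] $\theta$ has a solution in which $x_k=x_{k+1}$ and no other two variables are equal.
\end{itemize}
\end{lem}

\begin{proof}
Call a pp-formula \emph{separating} if it has at least two free variables and any two of its free variables take different values in some solution.

Suppose that every separating formula has an injective solution. Write $\Q^2$ as the union of a chain $S_1\subseteq S_2\subseteq\cdots$ of finite sets with $|S_1|\geq2$. Treat the elements of $S_m$ as variables, and let $\phi_m$ be the conjunction of all atomic formulas that they satisfy in $\fA^2$. The two projections $S_m\to\Q$ are solutions of $\phi_m$, so $\phi_m$ is separating and has an injective solution. Consider the linear orders on $S_m$ induced by injective solutions of $\phi_m$. For each $m$ they form a finite non-empty set, and those on $S_{m+1}$ restrict to such orders on $S_m$. By K\H{o}nig's lemma, some linear order on $\Q^2$ restricts to such an order on every $S_m$. An embedding of this countable order into $(\Q;<)$ satisfies every $\phi_m$, because satisfaction depends only on order types. It is therefore a binary injective polymorphism of $\fA$, a contradiction.

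So there is a separating formula $\theta(x_1,\dots,x_n)$ without an injective solution. Choose one with $n$ minimal. A separating formula with two free variables has an injective solution, so $n\geq3$. For each $i\in[n]$, the formula $\exists x_i\,\theta$ is again separating, so by minimality it has an injective solution. Extend this to a solution of $\theta$. The extension is not injective, so exactly one pair $P_i\subseteq[n]$ of its positions carries equal entries, and $i\in P_i$.

Since $n\geq 3$, there is some $j\notin P_1$, and then $P_1\neq P_j$. After renumbering the variables, these two pairs are $\{1,2\}$ and $\{2,3\}$ if they meet, and $\{1,2\}$ and $\{3,4\}$ if they do not. Put $k=2$ or $k=3$ accordingly.
\end{proof}

The two formulas to keep in mind are $x_2=\min(x_1,x_3)$, with $k=2$, and $x_1=x_2\vee x_3=x_4$, with $k=3$. The gadget below treats both values of $k$ at once.

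\begin{proof}[Proof of Theorem~\ref{thm:betw}]
As in Section~\ref{sec:generic}, let $\fA$ be defined over $(D;<_1)$. Throughout this proof, the symbols $<$, $\min$, and $\max$ on $D$ refer to the \emph{second} order $<_2$. Take $\theta$ and $k$ from Lemma~\ref{lem:witness}, and put
\[
\eta\;\ceq\;(a<x_2\wedge x_1<b)\;\wedge\;(c<x_{k+1}\wedge x_k<d)\;\wedge
\bigwedge_{\substack{1\leq i<j\leq n\\ (i,j)\neq(1,2),\,(k,k+1)}}x_i<x_j .
\]
Then $\gamma(a,b,c,d)\ceq\exists x_1,\dots,x_n\,(\theta\wedge\eta)$ is a pp-formula over $(\fA;<_2)$.

\smallskip
\noindent\textbf{Claim 1.} $\gamma(a,b,c,d)$ implies $a<b\vee c<d$.

By (i), two of the variables $x_1,\dots,x_n$ are equal. The last conjunct of $\eta$ leaves only the possibilities $x_1=x_2$ and $x_k=x_{k+1}$. The first gives $a<b$ and the second gives $c<d$.

\smallskip
\noindent\textbf{Claim 2.} If $\max(a,b)<\min(c,d)$, then $a<b\vee c<d$ implies $\gamma(a,b,c,d)$.

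If $a<b$, choose $x_1\leq\dots\leq x_n$ with $x_1=x_2$ as the only equality, such that
\[
a<x_1,\dots,x_k<b\qquad\text{and}\qquad \max(c,d)<x_{k+1},\dots,x_n .
\]
If $c<d$, choose $x_1\leq\dots\leq x_n$ with $x_k=x_{k+1}$ as the only equality, such that
\[
x_1<\min(a,b)\qquad\text{and}\qquad c<x_2,\dots,x_n<d .
\]
Both choices are possible since $k\geq2$. They satisfy $\eta$, where we use $x_k<b<d$ in the first case and $a<c<x_2$ in the second. They also avoid the parameters $a,b,c,d$. By (ii) or (iii), respectively, $\theta$ has a solution with the same kernel. So $\theta\wedge\eta$ has a solution by Lemma~\ref{lem:glue}.

\smallskip
We now show that $x<y<z\vee z<y<x$ is equivalent to
\begin{equation}\label{eq:betw}
\exists u,v\,\big(\gamma(x,y,u,v)\wedge\gamma(y,z,u,v)\wedge\gamma(z,y,v,u)\wedge\gamma(y,x,v,u)\big).
\end{equation}
Suppose that~\eqref{eq:betw} holds, and apply Claim~1. If $u\geq v$, the first two conjuncts give $x<y<z$. If $v\geq u$, the last two give $z<y<x$.

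Conversely, choose $u,v>\max(x,y,z)$, with $v<u$ if $x<y<z$, and with $u<v$ if $z<y<x$. Then all four conjuncts hold by Claim~2.
\end{proof}

\section{Combinations of Temporal CSPs}\label{sec:comb}

We first show that, unless $\CSP(\fB)$ is NP-hard, a definable order on one side forces the requirements of condition (1) on the other side.

\begin{lem}\label{lem:transfer}
Let $\{i,j\}=\{1,2\}$. Suppose that $<_i$ is pp-definable in $\fB$ and that $\CSP(\fB)$ is not NP-hard. Then $\fA_j$ has a binary injective polymorphism and $\CSP(\fA_j;\neq)$ is not NP-hard.
\end{lem}

\begin{proof}
If $\fA_j$ had no binary injective polymorphism, then by Theorem~\ref{thm:betw} the betweenness relation of $<_i$ would be pp-definable in $\fB$, and $\CSP(\fB)$ would be NP-hard.

For the second statement we reduce $\CSP(\fA_j;\neq)$ to $\CSP(\fB;<_i)$. Let $\phi\wedge\bigwedge_{\ell\in[m]}x_\ell\neq y_\ell$ be an instance, where $\phi$ is in the signature of $\fA_j$. Output the conjunction of variable-disjoint copies of
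\[
\phi,\qquad \phi\wedge x_1<_iy_1,\qquad\dots,\qquad\phi\wedge x_m<_iy_m .
\]
Any kernel that separates $x_\ell$ from $y_\ell$ is the kernel of a solution of $x_\ell<_iy_\ell$. So by Lemma~\ref{lem:glue}, the formula $\phi\wedge x_\ell<_iy_\ell$ is satisfiable if and only if $\phi\wedge x_\ell\neq y_\ell$ is. Lemma~\ref{lem:indep} now shows that the reduction is correct.
\end{proof}

To apply this lemma in both directions we need both orders. The plan of defining $<_2$ with the help of $\neq$ and then trading $\neq$ for $<_1$ is taken from~\cite[Section~6]{BGR22}, as is the use of the auxiliary variable $w$ below.

\begin{lem}\label{lem:order}
If $<_1$ is pp-definable in $\fB$ and $<_2$ is pp-definable in $(\fA_2;\neq)$, then $<_2$ is pp-definable in $\fB$.
\end{lem}

\begin{proof}
Take a prenex pp-definition of $x<_2y$ in $(\fA_2;\neq)$ and fix a solution of its quantifier-free part. Identify all variables that have the same value, keeping the names $x$ and $y$, and then delete the disequalities. This leaves a conjunction $\psi(x,y,z_1,\dots,z_m)$ of atomic formulas of $\fA_2$ that has an injective solution. Every injective solution of $\psi$ satisfies the deleted disequalities, and hence $x<_2y$. Put
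\[
\delta(x,y)\;\ceq\;\exists z_1,\dots,z_m\,\Big(\psi\wedge\bigwedge_{\ell\in[m]}(x<_1z_\ell\wedge y<_1z_\ell)\wedge\bigwedge_{\ell<\ell'}z_\ell<_1z_{\ell'}\Big).
\]
For distinct $a,b\in D$ we claim that $\delta(a,b)$ holds if and only if $a<_2b$. If $\delta(a,b)$ holds, then $a$, $b$, and the witnesses form an injective solution of $\psi$, so $a<_2b$. If $a<_2b$, then an automorphism of $(D;<_2)$ moves an injective solution of $\psi$ to one that begins with $a,b$. So $\psi(a,b,z_1,\dots,z_m)$ has an injective solution that avoids $a$ and $b$. The $<_1$-constraints of $\delta(a,b)$ also have such a solution, and Lemma~\ref{lem:glue} yields $\delta(a,b)$.

It follows that $x<_2y$ is equivalent to
\[
\exists w\,\big(x<_1w\wedge y<_1w\wedge\delta(x,w)\wedge\delta(w,y)\big).
\]
Indeed, a witness $w$ differs from $x$ and $y$, so $x<_2w<_2y$. Conversely, if $x<_2y$, then by~\eqref{eq:dense} some $w$ with $x<_2w<_2y$ lies $<_1$-above both $x$ and $y$.
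\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:csp}, the problem $\CSP(T_1\cup T_2)$ equals $\CSP(\fB)$ and is in NP. It is in P under (1) or (2) by Proposition~\ref{prop:P}, and trivially under (3). If some $\fA_i$ is preserved by all permutations, then its relations are definable from equality, so $\fB$ is a temporal structure with respect to the other order. This proves the last sentence of the theorem.

It remains to assume that $\CSP(\fB)$ is not NP-hard and to derive one of (1)--(3). If $\fA_1$ or $\fA_2$ is preserved by all permutations, then (3) holds by Theorem~\ref{thm:BK}(a). If both have a constant polymorphism, then (2) holds. So we may assume that neither is preserved by all permutations and, by symmetry, that $\fA_1$ has no constant polymorphism.

As a reduct of $\fB$, the structure $\fA_1$ does not have an NP-hard CSP. Hence $<_1$ is pp-definable in $\fA_1$ by Theorem~\ref{thm:BK}(b). By Lemma~\ref{lem:transfer}, the structure $\fA_2$ has a binary injective polymorphism and $\CSP(\fA_2;\neq)$ is not NP-hard.

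The structure $(\fA_2;\neq)$ has no constant polymorphism and is not preserved by all permutations. So $<_2$ is pp-definable in it by Theorem~\ref{thm:BK}(b), and then in $\fB$ by Lemma~\ref{lem:order}. A second application of Lemma~\ref{lem:transfer} shows that $\fA_1$ has a binary injective polymorphism and that $\CSP(\fA_1;\neq)$ is not NP-hard.

By Theorem~\ref{thm:BK}(a), both $\CSP(\fA_1;\neq)$ and $\CSP(\fA_2;\neq)$ are in P. Thus (1) holds.
\end{proof}

\section{Conclusion and Outlook}

The passage from one temporal structure to a combination of two rests on a single gadget: non-convexity on one side and a linear order on the other define betweenness. The results of~\cite{BGR22} about the relation $\Rmix$ (Theorems~1.3 and~1.4 there) are of independent interest. They are not needed for the dichotomy, and we have not reproved them.

The gadget uses little about the non-convex structure, but it does use the linear order on the other side. It would be interesting to know whether that order can be replaced by any structure that \emph{can prevent crosses} in the sense of~\cite{BG20}. This would be a step towards the conjecture on $\omega$-categorical structures that concludes~\cite{BGR22}.

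\end{document}
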